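# The kernel of the Kudla–Millson lift in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the kernel of the genus $n$ Kudla–Millson lift for every even lattice of signature $(p,q)$ with $p\ge 2n$ and $p+q\ge 3n+3$. The kernel comes entirely from primitive special cycles that are empty for local reasons. In particular, the lift is injective if the lattice splits $n$ hyperbolic planes over every $\mathbb Z_\ell$. The number $n$ is optimal, and the rank bound is optimal up to an additive constant. We also obtain a converse theorem for Borcherds products and a solution of the vector-valued basis problem, both without splitting hypotheses.

## 1. Introduction

Let $L$ be an even lattice of signature $(p,q)$ and rank $m=p+q$. Let $L'$ be its dual and $V=L\otimes\mathbb Q$. Let $S=S^k_{n,L}$ be the space of genus $n$ Siegel cusp forms of weight $k$ for the Weil representation on $\mathbb C[(L'/L)^n]$. If $q\ge1$ and $k=m/2$, the Petersson product with the Kudla–Millson theta form [KM1, KM2] defines a linear map $\Lambda$ from $S$ to closed $nq$-forms on the symmetric space of $\mathrm O(V_{\mathbb R})$. We write $U$ for the hyperbolic plane and $\ell$ for a prime.

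### Previous results

In genus 1, Bruinier [Br1, Br2] proved that $\Lambda$ is injective in signature $(b,2)$, $b\ge3$, if $L$ splits $U\oplus U(N)$. He also showed that injectivity can fail for other lattices. Further genus 1 criteria are in [BF, Zu, St, MZ, Me], with recent extensions to totally real fields [LZZ] and unitary groups [Yao].

In higher genus, the best result we know for general discriminant forms is due to Kiefer and Zuffetti [KZ]:

> For $n=q=2$, the lift is injective if $L=U\oplus U\oplus L^+$ and every $L^+_\ell$ splits two further hyperbolic planes.

Injectivity for $n\ge3$ is a hypothesis in the dimension formulas of Bruinier and Zuffetti [BZ]. The general non-vanishing criteria for theta lifts [GQT, Yam] allow the Schwartz function to vary, so they do not give the kernel for a fixed lattice.

### New results

For $v\in V^n$ put $Q(v)=\frac12((v_i,v_j))$. Let $\mathcal H$ be the lattice of half-integral symmetric $n\times n$ matrices. An *index* is a pair $x=(\gamma,T)$ with $\gamma\in(L'/L)^n$, $T\in Q(\gamma)+\mathcal H$ and $T>0$. The Fourier coefficients of $f\in S$ are denoted by $a_f(x)$.

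Let $\mathcal M$ be the set of integral $n\times n$ matrices of positive determinant. Write $|A|=\det A$, $T[A]=A^tTA$ and $xA=(\gamma A,T[A])$. We always assume
$$\kappa:=k-m/2\in\mathbb Z_{\ge0}.$$
As in the scalar case [BR], define *primitive coefficients* $a_f^*$ recursively by the finite sums
$$a_f(x)=\sum_{C\in \mathrm{SL}_n(\mathbb Z)\backslash\mathcal M}|C|^{\kappa}\sum_{y:\ yC=x}a_f^*(y).\tag{1.1}$$

Call $v\in(L'_\ell)^n$ *primitive* if its entries are linearly independent in $L'_\ell/\ell L'_\ell$. Let $R_\ell$ be the set of indices $(\gamma,T)$ such that $Q(v)=T$ for some primitive $v\in\gamma+L_\ell^n$. Put
$$R=\bigcap_\ell R_\ell,\qquad S^R=\{f\in S:\ a_f^*(x)=0\text{ for all }x\notin R\}.$$

**Theorem A.** *Let $n,q\ge1$, $p\ge2n$, $m\ge3n+3$ and $k=m/2$. For every even lattice $L$ of signature $(p,q)$,*
$$\ker\Lambda=(S^R)^\perp .$$
*In particular, $\Lambda$ is injective if $L_\ell$ splits $n$ hyperbolic planes for every $\ell$.*

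The last condition holds whenever $L'/L$ can be generated by $m-2n-1$ elements.

The hypotheses of [KZ] force $m\ge9$, since there is no definite even unimodular lattice of rank 4. So Theorem A contains their theorem. Already for $n=q=2$ it needs two local hyperbolic planes instead of four, and no global ones.

**Corollary B.** *Let $L$ have signature $(b,2)$ with $b>3n$, and let $k=m/2$. Let $X$ be the orthogonal Shimura variety of a finite index subgroup of the discriminant kernel. Then the induced map $S\to H^{2n}(X,\mathbb C)$ has kernel $(S^R)^\perp$. For moduli spaces of quasi-polarized K3 surfaces it is injective for all $n\le6$.*

The K3 case was known for $n\le2$.

**Corollary C.** *Let $L$ be any even lattice of signature $(b,2)$ with $b\ge4$. Let $F$ be a meromorphic modular form for the discriminant kernel, with multiplier system of finite order. If $\operatorname{div}F$ is a rational linear combination of the Heegner divisors $Z(\gamma,T)$, then a positive power of $F$ is a constant multiple of a Borcherds product for $L$.*

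Up to taking a power, this answers Borcherds' question [Bo1, Problem 16.10], as formulated in [Br2], for all $b\geq4$.

**Theorem D.** *Let $L$ be positive definite, $m\ge3n+3$ and $k>m/2$. The vector-valued theta series of the genus of $L$ with pluriharmonic coefficients of type $\det^\kappa$ span exactly $S^R$.*

For $n=1$, Müller [Mü] solved this basis problem under a local splitting hypothesis.

**Proposition E.** *The injectivity statement of Theorem A is sharp in the following sense, already for $q=2$.*

1. *For every $n$, it fails if "$n$ hyperbolic planes" is replaced by "$n-1$ hyperbolic planes".*
2. *If $n\equiv2\pmod 8$ and $n\ge10$, then $\Lambda$ is not injective for the even unimodular lattice of signature $(3n-4,2)$.*

We prove no injectivity result for $m\le3n+2$. In particular, we do not recover the genus 1 results for $b\le3$.

### Method

In §5 we integrate the lift over the stabilizer of a positive $n$-plane and apply Möbius inversion. This extends the genus 1 cycle integral method of Metzler [Me] and Yao [Yao]. The resulting integral is of Andrianov–Kalinin type [AK], and our range of convergence corresponds to Shimura's [Sh]. This step already gives injectivity.

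To find the exact kernel, we replace $L$ by $L\oplus U^j$ and interpolate in $j$. This gives a family of Hecke operators of doubling type [GPR]. Its degeneration at $j=0$ can be controlled because primitive local densities have at most simple zeros there (§§6–7).

## 2. Theta lifts

### The Weil representation

Let $G\supset\Gamma$ be the preimages of $\mathrm{Sp}_{2n}(\mathbb Q)\supset\mathrm{Sp}_{2n}(\mathbb Z)$ in $\mathrm{Mp}_{2n}(\mathbb R)$. Let $\Gamma_\infty\subset\Gamma$ be the Siegel parabolic. For $b\in\mathrm{Sym}_n(\mathbb Q)$ and $A\in\mathrm{GL}_n^+(\mathbb Q)$, let $\mathbf n(b),\mathbf m(A)\in G$ be the usual unipotent and Levi elements.

Put $e(t)=\exp(2\pi i\operatorname{tr}t)$, extended to finite adeles through $\mathbb A_f/\hat{\mathbb Z}=\mathbb Q/\mathbb Z$. The group $G$ acts on functions on the Siegel half-space by $g\cdot F=F|_kg^{-1}$. On Fourier coefficients,
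$$c_T\big(\mathbf n(b)\mathbf m(A)\cdot F\big)=e(-bT)\,|A|^{-k}\,c_{T[A]}(F).\tag{2.1}$$

The finite Weil representation $\omega$ of $G$ on $\mathcal S(V(\mathbb A_f)^n)$ is unitary and is multiplicative in orthogonal sums. It satisfies
$$\omega(\mathbf n(b)\mathbf m(A))\phi(v)=e(-bQ(v))\,|A|^{-m/2}\,\phi(vA).\tag{2.2}$$

Give $\hat L^n$ volume 1, and let $\phi_\gamma$ be the characteristic function of $\gamma+\hat L^n$. The $\phi_\gamma$ form an orthonormal basis of a $\Gamma$-stable space $\mathcal S_L$. A function $f=\sum f_\gamma\mathfrak e_\gamma$ transforms with the Weil representation of $L$ exactly when $\phi_\gamma\mapsto f_\gamma$ is $\Gamma$-equivariant.

### Theta functions

Choose an orthogonal basis $e_1,\dots,e_m$ of $V_{\mathbb R}$ with $(e_\alpha,e_\alpha)=1$ for $\alpha\le p$ and $(e_\alpha,e_\alpha)=-1$ otherwise. Put $\|v\|^2=\sum_{\alpha,j}(v_j,e_\alpha)^2$ and $\varphi_0(v)=\exp(-\pi\|v\|^2)$.

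Call $\varphi$ *admissible* if it is a polynomial times $\varphi_0$ and has weight $k$ under the maximal compact subgroup of $\mathrm{Mp}_{2n}(\mathbb R)$. Let $H=\mathrm O(V)$, $h\in H(\mathbb A)$ and $Y=\operatorname{Im}\tau$. Put
$$\theta(\tau,h;\varphi,\phi)=|Y|^{-\kappa/2}\sum_{v\in V^n}e(Q(v)\operatorname{Re}\tau)\,\varphi(h_\infty^{-1}vY^{1/2})\,\phi(h_f^{-1}v).\tag{2.3}$$
The theta transformation law says that $\phi\mapsto\theta(\cdot,h;\varphi,\phi)$ is $G$-equivariant. Define
$$\Theta_\varphi(\tau,h)=\sum_\gamma\theta(\tau,h;\varphi,\phi_\gamma)\,\mathfrak e_\gamma,\qquad \Lambda_\varphi f(h)=\langle f,\Theta_\varphi(\cdot,h)\rangle_{\rm Pet}.$$

On Siegel's fundamental domain $Y$ is bounded below. So there, for some $\varepsilon>0$,
$$\|\Theta_\varphi(\tau,h)\|\ll\theta_0(h):=\sum_{v\in (V\cap h_f\hat L')^n}\exp(-\varepsilon\|h_\infty^{-1}v\|^2).\tag{2.4}$$

Assume $p\ge2n$. The vectors $z_i=e_i+\sqrt{-1}\,e_{n+i}$, $1\le i\le n$, span an isotropic space. Hence
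$$\varphi^\circ(v)=\det\big((v_j,z_i)\big)^\nu\varphi_0(v),\qquad \nu=\kappa+q,$$
has a pluriharmonic polynomial factor. It is admissible, since $(p-q)/2+\nu=k$.

**Theorem 2.1.** *Let $q\ge0$, $p\ge2n$ and $m\ge3n+3$. For $f\in S$ the following are equivalent.*

- (a) *$f\perp S^R$.*
- (b) *$\Lambda_\varphi f$ vanishes on $H(\mathbb A)$ for all admissible $\varphi$.*
- (c) *$\Lambda_{\varphi^\circ}f$ vanishes on $H(\mathbb R)^0$ if $q\ge1$, or on $H(\mathbb A)$ if $q=0$.*

This is proved in §§3–7. The construction in the next lemma is that of [KZ, §2].

**Lemma 2.2.** *If $L_\ell$ splits $U^n$, then $R_\ell$ contains every index.*

*Proof.* Let $u_i,u_i'$ be hyperbolic bases of the $n$ planes, and represent $\gamma$ in their orthogonal complement. Put
$$v_i=\gamma_i+u_i+(T_{ii}-Q(\gamma_i))u_i'+\sum_{j>i}(2T_{ij}-(\gamma_i,\gamma_j))u_j'.$$
Then $v\in\gamma+L_\ell^n$ and $Q(v)=T$. The tuple $v$ is primitive because $(v_i,u_j')=\delta_{ij}$. ∎

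*Theorem 2.1 implies Theorems A and D.* Up to a constant, the Kudla–Millson form is
$$\prod_{j=1}^n\prod_{\mu>p}\Big(\sum_{\alpha\le p}\Big(v_{\alpha j}-\frac1{2\pi}\frac{\partial}{\partial v_{\alpha j}}\Big)\otimes\omega_{\alpha\mu}\Big)\varphi_0 .$$
Its components $\varphi$ are admissible of weight $m/2$ [KM1]. We have $\Lambda f=0$ exactly when all the corresponding $\Lambda_\varphi f$ vanish on $H(\mathbb R)^0$.

Evaluate the form on the $nq$ complex tangent vectors $z_i\otimes e_\mu$. The result is $\pm\det(\Delta_{ij})^q\varphi_0$, where
$$\Delta_{ij}=(v_j,z_i)-\frac1{2\pi}\sum_\alpha z_{i\alpha}\frac{\partial}{\partial v_{\alpha j}}.$$
Since $(z_i,z_{i'})=0$, this equals $\pm2^{nq}\varphi^\circ$. Thus (b) implies $\Lambda f=0$, which implies (c). Together with Lemma 2.2, this gives Theorem A.

If $q=0$ and $\kappa>0$, the theta series in Theorem D are the functions $\Theta_{P\varphi_0}(\cdot,h)$ with $P$ pluriharmonic of type $\det^\kappa$. They are cusp forms, and Theorem 2.1 says that their orthogonal complement is $(S^R)^\perp$. ∎

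## 3. Dirichlet series

All functions of indices below are invariant under $\mathrm{SL}_n(\mathbb Z)$. Let $\mathcal P$ be the set of all primes. For $\Sigma\subset\mathcal P$, let $\mathcal M_\Sigma$ consist of the $A\in\mathcal M$ whose determinant has all its prime factors in $\Sigma$. Define
$$D_{\Sigma,s}\,a(x)=\sum_{A\in\mathcal M_\Sigma/\mathrm{SL}_n(\mathbb Z)}a(xA)\,|A|^{-s},\qquad B_{\Sigma,s}\,a(x)=\sum_{C\in\mathrm{SL}_n(\mathbb Z)\backslash\mathcal M_\Sigma}|C|^{\kappa-s}\sum_{yC=x}a(y).$$

The sum defining $B_{\Sigma,s}a(x)$ is finite, because determinants of indices are bounded below. The operator $B_{\Sigma,s}$ is unitriangular, hence invertible. It is the product of the operators $B_{\ell,s}$ for $\ell\in\Sigma$, and these commute for distinct primes. Equation (1.1) reads $a_f=B_{\mathcal P,0}\,a_f^*$.

If $\ell\nmid|C|$, then $y\in R_\ell$ if and only if $yC\in R_\ell$. Consequently
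$$f\in S^R\ \Longrightarrow\ B_{\ell,0}^{-1}a_f=B_{\mathcal P\setminus\{\ell\},0}\,a_f^*\ \text{ vanishes outside }R_\ell.\tag{3.1}$$

**Lemma 3.1.** *For $f\in S$, the series $D_{\mathcal P,s}a_f(x)$ converges absolutely for $\operatorname{Re}s>k+n/2$.*

*Proof.* Let $T'$ run over the $\mathrm{SL}_n(\mathbb Z)$-classes of positive rational matrices, and put $\|a(T')\|^2=\sum_\delta|a_f(\delta,T')|^2$. The Eisenstein series
$$E(\tau,t)=\sum_{g\in\Gamma_\infty\backslash\Gamma}|\operatorname{Im}g\tau|^t$$
converges and has moderate growth for $t>(n+1)/2$. Unfold its integral against the rapidly decreasing function $\|f\|^2|Y|^k$. Since finite subgroups of $\mathrm{GL}_n(\mathbb Z)$ have bounded order, we obtain
$$\sum_{T'}\|a(T')\|^2\,|T'|^{-\sigma}<\infty\qquad(\sigma>k).\tag{3.2}$$

Let $x=(\gamma,T)$, and let $r(T')$ count the $A\in\mathcal M/\mathrm{SL}_n(\mathbb Z)$ with $T[A]$ in the class $T'$. Any two of these have representatives $A$ and $gA$ with $g\in\mathrm{SO}(T)(\mathbb Q)$. Then $A\mathbb Z^n\subset N_g:=\mathbb Z^n\cap g^{-1}\mathbb Z^n$. Summing over the sublattices of $N_g$ gives, for $\sigma'>n$,
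$$\sum_{T'}r(T')^2\Big(\frac{|T'|}{|T|}\Big)^{-\sigma'/2}\le\prod_{i=0}^{n-1}\zeta(\sigma'-i)\sum_g[\mathbb Z^n:N_g]^{-\sigma'}.\tag{3.3}$$

The graph of $g$ is a maximal isotropic subspace for $T\oplus-T$. Its lattice of integral points has covolume proportional to $[\mathbb Z^n:N_g]$ in the metric $T\oplus T$. So the last sum is dominated by the Siegel Eisenstein series of the split group $\mathrm O(n,n)$. The relevant modulus character is $|\det|^{n-1}$, so this series converges for $\sigma'>n-1$ by Godement's criterion. For $n=1$ the sum has only one term.

Thus (3.3) is finite. By Cauchy–Schwarz, (3.2) and (3.3) give convergence at $s=\sigma+\sigma'/2$. ∎

**Lemma 3.2.** *Let $\Sigma_1\subset\Sigma_2\subset\mathcal P$ and $\operatorname{Re}s>k+n/2$. Let $I$ be a set of indices stable under $\mathcal M_{\Sigma_1}$. If $D_{\Sigma_2,s}a_f$ vanishes on $I$, then so does $D_{\Sigma_2\setminus\Sigma_1,s}a_f$. In particular, if $D_{\Sigma_2,s}a_f$ vanishes identically, then $f=0$.*

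*Proof.* Let $\mu(A)$ be the Möbius function of the interval from $A\mathbb Z^n$ to $\mathbb Z^n$ in the poset of lattices. It vanishes unless $\mathbb Z^n/A\mathbb Z^n$ has squarefree exponent. For finite $\Sigma\subset\Sigma_1$, Möbius inversion gives
$$\sum_{A\in\mathcal M_\Sigma/\mathrm{SL}_n(\mathbb Z)}\mu(A)\,|A|^{-s}\,D_{\Sigma_2,s}a_f(xA)=D_{\Sigma_2\setminus\Sigma,s}a_f(x).$$
The left side vanishes for $x\in I$. Let $\Sigma$ increase to $\Sigma_1$ and use dominated convergence. ∎

From now on put
$$s_0=k+m/2-n-1.$$
The hypothesis $m\ge3n+3$ gives $s_0\ge k+n/2+1/2$.

## 4. Proof that (a) implies (b)

For $x=(\gamma,T)$ put $\Omega(x)=\{v\in\gamma+\hat L^n:Q(v)=T\}$. Let $\Omega^*(x)$ be the subset of tuples that are primitive at every prime. Primitivity is automatic at almost all primes, so both sets are compact and open in $Q^{-1}(T)$.

For $v\in\Omega(x)$, the lattice $\{t\in\mathbb A_f^n:vt\in\hat L'\}$ equals $C^{-1}\hat{\mathbb Z}^n$ for a unique $C\in\mathrm{SL}_n(\mathbb Z)\backslash\mathcal M$, and $vC^{-1}$ is primitive. Hence
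$$\Omega(x)=\bigsqcup_{C}\ \bigsqcup_{yC=x}\Omega^*(y)\,C.\tag{4.1}$$
This is the adelic form of the decomposition into primitive cycles in [BZ].

Fix $h$ and an admissible $\varphi$. Let $\Pi(\phi)$ be the orthogonal projection of $\theta(\cdot,h;\varphi,\phi)$ to holomorphic cusp forms. With volume-normalized Petersson products, this projection does not depend on the level, and $\Pi$ is $G$-equivariant. For $T>0$ put $\lambda_T(\phi)=c_T(\Pi(\phi))$. By (2.1) and (2.2),
$$\lambda_T\big(e(b(T-Q))\,\phi\big)=\lambda_T(\phi),\qquad\lambda_{T[C]}\big(\phi(\,\cdot\,C^{-1})\big)=|C|^\kappa\lambda_T(\phi).\tag{4.2}$$

Suppose that $\phi$ vanishes on $Q^{-1}(T)$. By compactness there is an integer $N$ with $Q(v)-T\notin N\hat{\mathcal H}$ on the support of $\phi$. Average the first identity over $b\in N^{-1}\mathrm{Sym}_n(\mathbb Z)$ modulo a sufficiently small sublattice. This gives $\lambda_T(\phi)=0$.

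So $\lambda_T$ is a finitely additive function on the compact open subsets of $Q^{-1}(T)$. The form $f_h=\sum_\gamma\Pi(\phi_\gamma)\mathfrak e_\gamma\in S$ has $a_{f_h}(x)=\lambda_T(\Omega(x))$. Comparing (4.1) and (4.2) with (1.1) gives
$$a_{f_h}^*(x)=\lambda_T(\Omega^*(x)).$$
For $x\notin R$ the set $\Omega^*(x)$ is empty. Therefore $f_h\in S^R$. Since $\Lambda_\varphi f(h)=\langle f,f_h\rangle_{\rm Pet}$, (a) implies (b).

Clearly (b) implies (c).

## 5. Periods

We use Weil's Siegel–Weil formula [We]. Let $W$ be a rational quadratic space with $\dim W>2n+2$, let $J=\mathrm O(W)$, and let $\psi\in\mathcal S(W(\mathbb A)^n)$. Then
$$\int_{J(\mathbb Q)\backslash J(\mathbb A)}\sum_{w\in W^n}\psi(u^{-1}w)\,du=\sum_{g\in\Gamma_\infty\backslash\Gamma}(\omega_{\mathbb A}(g)\psi)(0).\tag{5.1}$$
Here $du$ has total mass 1 and $\omega_{\mathbb A}$ is the adelic Weil representation. Both sides converge absolutely.

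**Proposition 5.1.** *If $f$ satisfies (c), then $D_{\mathcal P,s_0}a_f$ vanishes on $R$.*

*Proof.* Let $x=(\gamma,T)\in R$. By Hasse–Minkowski there is $\xi\in V^n$ with $Q(\xi)=T$. Let $V_1$ be its span, $W=V_1^\perp$ and $J=\mathrm O(W)$. Then $\dim W\ge2n+3$.

By Witt's theorem there is $h_f\in H(\mathbb A_f)$ with $h_f^{-1}\xi\in\Omega^*(x)$, and we may take $h_\ell=1$ for almost all $\ell$. Choose $h_\infty\in H(\mathbb R)^0$ such that $h_\infty^{-1}\xi$ spans $\langle e_1,\dots,e_n\rangle$. Put $h=(h_\infty,h_f)$.

*Step 1. The integral of $\Lambda_{\varphi^\circ}f(uh)$ over $J(\mathbb Q)\backslash J(\mathbb A)$ is zero.*

This is clear if $q=0$, so let $q\ge1$. Write $H^1$ and $J^1$ for the images of the adelic spin groups. By strong approximation, $\Lambda_{\varphi^\circ}f$ vanishes on $H^1$.

For a quadratic space of dimension at least 3 over $\mathbb Q_\ell$, determinant and spinor norm map the orthogonal group onto $\{\pm1\}\times\mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}$. The kernel is the image of the spin group. After multiplying finitely many $h_\ell$ on the left by elements of $J(\mathbb Q_\ell)$, we may therefore assume $h\in H^1$.

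Then $\Lambda_{\varphi^\circ}f(uh)=0$ for $u\in J^\flat=J(\mathbb Q)J^1K$, where $K\subset J(\mathbb A_f)$ is a small compact open subgroup. The subgroup $J^\flat$ is open and normal in $J(\mathbb A)$, with finite abelian quotient.

Let $\chi$ be a nontrivial character of this quotient. Since $J(\mathbb Q)$ meets every component of $J(\mathbb R)$, the character $\chi$ is nontrivial on some $J(\mathbb Q_\ell)$. The stabilizer $J_w$ of any $w\in W^n$ contains the orthogonal group of a nondegenerate space of dimension at least $\dim W-2n\ge3$. Hence $\chi$ is nontrivial on $J_w(\mathbb A)$.

Twist the integral in (5.1) by $\chi$ and unfold it into $J(\mathbb Q)$-orbits. Each term has a factor $\int_{J_w(\mathbb Q)\backslash J_w(\mathbb A)}\chi=0$. So a theta function on $W^n$ has the same average over $J(\mathbb Q)\backslash J^\flat$ as over $J(\mathbb Q)\backslash J(\mathbb A)$.

By the choice of $h_\infty$, the $h$-translate of $\varphi^\circ\otimes\phi_\delta$ is a finite sum of products of Schwartz functions on $V_1(\mathbb A)^n$ and $W(\mathbb A)^n$. So the equality of averages holds for $\Theta_{\varphi^\circ}(\tau,uh)$. It then holds for $\Lambda_{\varphi^\circ}f(uh)$ by Fubini, which is justified by (2.4) and the convergence in (5.1). This proves Step 1.

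*Step 2. Evaluation of the integral.*

Apply (5.1) to each of the products just described. Since the theta distribution on $V_1^n$ is $\Gamma$-invariant, we get
$$\int\Theta_{\varphi^\circ}(\tau,uh)\,du=\sum_{g\in\Gamma_\infty\backslash\Gamma}(\Psi|g)(\tau).\tag{5.2}$$
Here $|$ is the vector-valued slash operator, and $\Psi$ is the part of the series $\Theta_{\varphi^\circ}(\tau,h)$ with $v\in V_1^n$.

The sum $|Y|^{k/2}\sum_g\|\Psi|g\|$ is bounded by a finite sum of absolute values of theta functions of $V_1$, multiplied by $E(\tau,(m-n)/4)$. So it has moderate growth, and (5.2) may be unfolded against $f$.

Because $h_f^{-1}\xi$ is primitive, the vectors contributing to $\Psi$ are exactly the $\xi A$ with $A\in M_n(\mathbb Z)$. By (2.3),
$$\Psi(\tau)=c\,|Y|^{q/2}\sum_{A\in M_n(\mathbb Z)}(\det A)^\nu\,e(T[A]\tau)\,\mathfrak e_{\gamma A},\qquad c=\det\big((h_\infty^{-1}\xi_j,z_i)\big)^\nu\ne0.$$

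Unfold and integrate over $\operatorname{Re}\tau$. Singular $A$ drop out because $f$ is cuspidal. Then unfold the action of $\mathrm{GL}_n(\mathbb Z)$ on $Y$. Up to a nonzero constant, the result is
$$\sum_{A\in\mathcal M/\mathrm{SL}_n(\mathbb Z)}|A|^\nu\,a_f(xA)\int_{Y>0}e^{-4\pi\operatorname{tr}(T[A]Y)}\,|Y|^{k+q/2-n-1}\,dY.$$

Put $t=k+(q-n-1)/2$, so that $t>(n-1)/2$. The inner integral is a positive constant times $|T[A]|^{-t}$. Since $2t-\nu=s_0$, the sum is a nonzero multiple of $D_{\mathcal P,s_0}a_f(x)$. Lemma 3.1 justifies the termwise integration. ∎

From now on, let $\Sigma$ be the set of primes at which $L_\ell$ does not split $U^n$. It is finite. By Lemma 2.2, $R=\bigcap_{\ell\in\Sigma}R_\ell$, and this set is stable under $\mathcal M_{\mathcal P\setminus\Sigma}$. Lemma 3.2 now gives
$$\text{(c)}\ \Longrightarrow\ D_{\Sigma,s_0}a_f=0\ \text{ on }R.\tag{5.3}$$

If $\Sigma=\emptyset$, this says $f=0$. **This proves the injectivity statement of Theorem A.** The next two sections treat $\Sigma\ne\emptyset$.

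## 6. Primitive local densities

Fix a prime $\ell$, possibly 2, and an index $x=(\gamma,T)$. Represent $\gamma$ in $(L')^n$. Put $L_j=L\oplus U^j$ and $M_j=L_j/\ell L_j$.

Let $c_j$ be the number of $w\in M_j^n$ such that $\gamma+w$ is primitive in $L_{j,\ell}'$ and $Q(\gamma+w)-T\in\ell\mathcal H$. Put
$$\alpha_\ell(x,j)=\ell^{\,n(n+1)/2-n(m+2j)}\,c_j.$$

If $v$ is primitive, then $z\mapsto((v_i,z))_i$ maps $L_{j,\ell}$ onto $\mathbb Z_\ell^n$. Hence the differential of $Q$ at $v$ maps $L_{j,\ell}^n$ onto $\mathcal H_\ell$. By Hensel's lemma, for every $r\ge1$,
$$\alpha_\ell(x,j)=\ell^{\,rn(n+1)/2}\operatorname{vol}\{v\in\gamma+L_{j,\ell}^n\text{ primitive}:\ Q(v)-T\in\ell^r\mathcal H_\ell\}.\tag{6.1}$$
Moreover, $\alpha_\ell(x,0)\ne0$ if and only if $x\in R_\ell$. By Lemma 2.2, $\alpha_\ell(x,j)\neq0$ for $j\ge n$.

**Lemma 6.1.** *There is a polynomial $\alpha_\ell(x,s)$ in $\ell^{-s}$ that takes these values at all integers $s=j\ge0$. It vanishes to order at most 1 at $s=0$.*

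*Proof.* *Polynomiality.* Detect primitivity by Möbius inversion over the subspaces $E\subset\mathbb F_\ell^n$ on which $\gamma+w$ vanishes modulo $\ell L_j'$. Detect the congruence by characters $\chi$ of $\mathcal H/\ell\mathcal H$. Then $\alpha_\ell(x,j)$ is a linear combination, with coefficients independent of $j$, of the $j$-th powers of the numbers
$$\ell^{-2n}\sum_{w',w''}\chi(w'w'').$$
Here $w'$ and $w''$ run over the linear forms on $\mathbb F_\ell^n$ that vanish on $E$, and $w'w''$ is viewed as a quadratic form. The summand is a bicharacter, so each of these numbers is a nonnegative power of $\ell^{-1}$.

*Hyperbolic pairs.* Let $K$ be a possibly degenerate quadratic space of dimension $d$ over $\mathbb F_\ell$, whose bilinear form has rank $r$. A hyperbolic pair in $K$ is a pair $(u,u')$ with $Q(u)=Q(u')=0$ and $(u,u')=1$.

Each $u\notin K^\perp$ with $Q(u)=0$ has $\ell^{d-2}$ partners $u'$. The number of such $u$ is
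$$\begin{cases}\ell^{d-r}(\ell^{r-1}-1)&\text{if }Q(K^\perp)=0\text{ and }r\text{ is odd},\\ \ell^{d-r}(\ell^{r/2}-\epsilon)(\ell^{r/2-1}+\epsilon)&\text{if }Q(K^\perp)=0\text{ and }r\text{ is even},\\ 2^{d-r-1}(2^r-1)&\text{if }Q(K^\perp)\ne0\text{ (so }\ell=2).\end{cases}$$
Here $\epsilon=\pm1$ is the type of $K/K^\perp$.

Adding $U^j$ increases $d$ and $r$ by $2j$ and preserves $\epsilon$. So the number of hyperbolic pairs in $K\oplus U^j$ is $\eta_K(j)$, where $\eta_K(s)$ is a polynomial in $\ell^s$. In each case $\eta_K$ has exactly one real zero $s$, and that zero is simple. Also $\eta_{K\oplus U}(s)=\eta_K(s+1)$.

*A recursion.* Give $\widetilde M_j=M_j\oplus\mathbb F_\ell^n$ the quadratic form
$$(z,t)\mapsto Q(\gamma t+z)-T[t]\pmod \ell.$$
Then $\widetilde M_j$ is the orthogonal sum of $\widetilde M_0$ and $U^j$. Identify $w$ with its graph $E=\{(wt,t)\}$. Then $c_j$ counts the subspaces $E$ with
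$$Q(E)=0,\qquad \widetilde M_j=M_j\oplus E,\qquad E\cap M_j^\perp=0.$$
For large $j$ we count, in two ways, such $E$ together with a hyperbolic pair in $K=M_j\cap E^\perp$.

First fix $E$. It meets the radical of $\widetilde M_j$ trivially, so it lies in a subspace isometric to $U^n$. The orthogonal complement of that subspace is isometric to $E^\perp/E\cong K$. Hence $K\oplus U^n\cong\widetilde M_0\oplus U^j$, and $K$ has $\eta_{\widetilde M_0}(j-n)$ hyperbolic pairs.

Next fix one of the $\eta_{M_0}(j)$ hyperbolic pairs in $M_j$, spanning a plane $P$. For large $j$ there is a hyperbolic plane $P'\subset M_j$ orthogonal both to $P$ and to the last summand $U$. Swap $P$ with $P'$, and then $P'$ with $U$, fixing the orthogonal complements. This is an isometry of $\widetilde M_j$ that preserves $M_j$ and sends $P$ to $U$. So exactly $c_{j-1}$ of the subspaces $E$ are orthogonal to $P$.

Thus $c_j\,\eta_{\widetilde M_0}(j-n)=\eta_{M_0}(j)\,c_{j-1}$ for large $j$. It follows that, identically in $s$,
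$$\ell^{2n}\,\alpha_\ell(x,s)\,\eta_{\widetilde M_0}(s-n)=\eta_{M_0}(s)\,\alpha_\ell(x,s-1).$$
In particular
$$\operatorname{ord}_{j-1}\alpha_\ell\le\operatorname{ord}_j\alpha_\ell+\operatorname{ord}_{j-n}\eta_{\widetilde M_0}.$$
Sum over $j=1,\dots,n$. We have $\alpha_\ell(x,n)\ne0$, and $\eta_{\widetilde M_0}$ has a single, simple, real zero. Hence $\operatorname{ord}_0\alpha_\ell\le1$. ∎

Put $\alpha(x,s)=\prod_{\ell\in\Sigma}\alpha_\ell(x,s)$ and $\Sigma(x)=\{\ell:x\notin R_\ell\}\subset\Sigma$. The lemma gives
$$\operatorname{ord}_{s=0}\alpha(x,s)=\#\Sigma(x).\tag{6.2}$$

## 7. A family of Hecke operators

**Proposition 7.1.** *There is a holomorphic family $\mathcal Z(s)\in\operatorname{End}(S)$, defined for $\operatorname{Re}s>-1/2$, such that*
$$a_{\mathcal Z(s)f}=B_{\Sigma,s}\big(\alpha(\cdot,s)\,D_{\Sigma,s_0+s}\,a_f\big).\tag{7.1}$$

*Proof.* *Definition.* Let $N=\prod_{\ell\in\Sigma}\ell$ and $\mathcal O=\mathbb Z[1/N]$. Let $G_\Sigma\subset G$ be the preimage of $\mathrm{Sp}_{2n}(\mathcal O)$. Put $d(g)=[\mathbb Z^{2n}:\mathbb Z^{2n}\cap g\mathbb Z^{2n}]$, and define
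$$(\mathcal Z(s)f)_\gamma=\sum_{g\in G_\Sigma/\Gamma}d(g)^{-s}\sum_\delta\langle\phi_\gamma,\omega(g)\phi_\delta\rangle\;g\cdot f_\delta.\tag{7.2}$$

The inner sum equals $g\cdot F(\omega(g)^{-1}\phi_\gamma)$, where $F$ is the orthogonal projection to $\mathcal S_L$ followed by $\phi_\delta\mapsto f_\delta$. The map $F$ is $\Gamma$-equivariant and $d$ is $\Gamma$-bi-invariant. So (7.2) is well defined, and the terms with a given value of $d(g)$ add up to an element of $S$.

If $d(g)=d$, then $g\mathbb Z^{2n}$ lies between $d\mathbb Z^{2n}$ and $d^{-1}\mathbb Z^{2n}$. So there are at most $d^{8n^2}$ such cosets. The inner products have absolute value at most 1, and $G$ preserves the supremum of $|Y|^{k/2}|f_\delta|$. Hence (7.2) is an absolutely convergent $S$-valued Dirichlet series for large $\operatorname{Re}s$.

*Large integers $s=j$.* The characteristic function $\mathbf 1$ of $\hat U^n$ is $\Gamma$-invariant, and
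$$\langle\mathbf 1,\omega_U(g)\mathbf 1\rangle=d(g)^{-1}.$$
Indeed, by the symplectic elementary divisor theorem it suffices to take $g=\mathbf m(A)$ with $A$ integral and diagonal. Then both sides equal $|A|^{-1}$. So the factor $d(g)^{-j}$ in (7.2) is absorbed by computing the inner products for $L_j$, which has rank $m_j=m+2j$.

Representatives of $G_\Sigma/\Gamma$ are the elements $\mathbf n(b)\mathbf m(A)$ with
$$A\in\mathrm{GL}_n^+(\mathcal O)/\mathrm{SL}_n(\mathbb Z),\qquad b\in\mathrm{Sym}_n(\mathcal O)/A\,\mathrm{Sym}_n(\mathbb Z)A^t.$$
By (2.1) and (2.2), the coefficient of $\mathcal Z(j)f$ at $x=(\gamma,T)$ is
$$\sum_{A,\delta}|A|^{-k-m_j/2}\,a_f(\delta,T[A])\sum_b\int\phi_\gamma(v)\,\phi_\delta(vA)\,e\big(b(Q(v)-T)\big)\,dv.$$

The primes outside $\Sigma$ contribute 1 to the integral if $\delta=\gamma A$ at those primes, and 0 otherwise. We restrict to such $\delta$. What remains is an integral over
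$$\mathcal X_{A,\delta}=\{v\in\gamma+L_{j,\Sigma}^n:\ vA\in\delta+L_{j,\Sigma}^n\},$$
where the subscript $\Sigma$ denotes the product of the completions at $\ell\in\Sigma$.

For a compact open set $\mathcal X$ put
$$\mu_T(\mathcal X)=\lim_{r\to\infty}N^{rn(n+1)/2}\operatorname{vol}\{v\in\mathcal X:\ Q(v)-T\in N^r\mathcal H_\Sigma\}.$$
This is the density at $T$ of the push-forward of $dv|_{\mathcal X}$ under $Q$. It exists because $Q$ is a submersion above nonsingular matrices. A change of variables gives
$$\mu_{T[C]}(\mathcal XC)=|C|^{-(m_j-n-1)}\mu_T(\mathcal X)\qquad(C\in\mathcal M_\Sigma).\tag{7.3}$$

For large $r$, the group $N^{-r}\mathrm{Sym}_n(\mathbb Z)/A\,\mathrm{Sym}_n(\mathbb Z)A^t$ has order $|A|^{n+1}N^{rn(n+1)/2}$. By orthogonality of characters, the sum over $b$ therefore equals $|A|^{n+1}\mu_T(\mathcal X_{A,\delta})$. Hence
$$a_{\mathcal Z(j)f}(x)=\sum_{A,\delta}|A|^{-s_0-j}\,a_f(\delta,T[A])\,\mu_T(\mathcal X_{A,\delta}).$$

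Now apply (4.1) to $L_j$ at the primes of $\Sigma$. Write $v=wC$, where $C\in\mathrm{SL}_n(\mathbb Z)\backslash\mathcal M_\Sigma$ and $w$ is primitive of index $y$, with $yC=x$. By (6.1) and (7.3), this piece has measure $|C|^{-(m_j-n-1)}\alpha(y,j)$.

Since $w$ is primitive, $vA$ lies in $(L_{j,\Sigma}')^n$ exactly when $A'=CA$ is integral. In that case $(\delta,T[A])=yA'$. So the piece contributes
$$|C|^{\,s_0+j-(m_j-n-1)}\,\alpha(y,j)\sum_{A'\in\mathcal M_\Sigma/\mathrm{SL}_n(\mathbb Z)}a_f(yA')\,|A'|^{-s_0-j}.$$
The exponent of $|C|$ equals $\kappa-j$. This proves (7.1) for $s=j$.

*Continuation.* At each index, both sides of (7.1) are Dirichlet series in $s$. They agree at all large integers, so they agree for large $\operatorname{Re}s$. By Lemma 3.1, the right side is holomorphic for $\operatorname{Re}s>-1/2$.

Finitely many Fourier coefficients form a system of coordinates on $S$. So $\mathcal Z(s)$ extends holomorphically to this half-plane, and (7.1) persists at every index. ∎

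**Proposition 7.2.** *$S^R\subset\mathcal Z(0)S$.*

*Proof.* We have $\alpha(x,n)\ne0$ for all $x$. So $\mathcal Z(n)$ is injective by (7.1) and Lemma 3.2. Hence $\mathcal Z(s)^{-1}$ is meromorphic.

Let $f'\in S^R$ and put $f_s=\mathcal Z(s)^{-1}f'$. By (7.1),
$$D_{\Sigma,s_0+s}\,a_{f_s}(x)=\frac{(B_{\Sigma,s}^{-1}a_{f'})(x)}{\alpha(x,s)}.\tag{7.4}$$

Write $B_{\ell,s}^{-1}=B_{\ell,0}^{-1}+sE_{\ell,s}$, where the operator $E_{\ell,s}$ has entire coefficients. Expand the product of these operators over $\ell\in\Sigma$.

Consider a term containing $B_{\ell,0}^{-1}$ for some $\ell\in\Sigma(x)$. By (3.1), $B_{\ell,0}^{-1}a_{f'}$ is supported on $R_\ell$. The operators at the other primes commute with $B_{\ell,0}^{-1}$ and preserve this support condition. So the term vanishes at $x$.

Every other term is divisible by $s^{\#\Sigma(x)}$. By (6.2), the right side of (7.4) is therefore holomorphic at $s=0$ for every $x$.

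If $f_s$ had a pole at 0, its leading Laurent coefficient $f_*\ne0$ would satisfy $D_{\Sigma,s_0}a_{f_*}=0$. This contradicts Lemma 3.2. So $f_s$ is holomorphic at 0, and $f'=\mathcal Z(0)f_0$. ∎

*End of the proof of Theorem 2.1.* Let $\mathcal N$ be the space of forms satisfying (c). By §4, $(S^R)^\perp\subset\mathcal N$.

For $f\in\mathcal N$, the function $D_{\Sigma,s_0}a_f$ vanishes on $R$ by (5.3), while $\alpha(\cdot,0)$ vanishes outside $R$. So $\mathcal N\subset\ker\mathcal Z(0)$ by (7.1). Proposition 7.2 now gives
$$\dim\mathcal N\le\dim\ker\mathcal Z(0)\le\dim S-\dim S^R.$$
Hence $\mathcal N=(S^R)^\perp$. ∎

## 8. Applications

In this section and the next, $(p,q)=(b,2)$ and $k=m/2$. For statements about cohomology we may pass to a torsion-free subgroup of finite index.

*Proof of Corollary B.* By Weil's criterion [We], a genus $2n$ theta series is integrable over $H(\mathbb Q)\backslash H(\mathbb A)$ if $m-r>2n+1$, where $r$ is the Witt index of $V$. Here $m-r\ge b>2n+1$. Applying this to $\theta_0^2$ in (2.4) shows that $\Lambda f$ is square integrable.

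The form $f$ has infinitesimal character $(k-1,\dots,k-n)$. By the correspondence of infinitesimal characters [Pr], its lift has infinitesimal character
$$(k-1,\dots,k-n,\ m/2-n-1,\ m/2-n-2,\dots).$$
Since $k=m/2$, this is the infinitesimal character of the trivial representation. By Kuga's lemma, $\Lambda f$ is harmonic.

Square integrable harmonic forms inject into $H^i(X,\mathbb C)$ for $i<b-1$; see [BLMM, Example 3.4]. Since $2n<b-1$, the class $[\Lambda f]$ vanishes only if $\Lambda f=0$. Now apply Theorem A.

The K3 lattices $\langle2d\rangle\oplus U^2\oplus E_8^2$ have $b=19$ and split $U^{10}$ at every prime. So $S^R=S$ for $n\le6$. ∎

*Proof of Corollary C.* Take $n=1$, and let $\varpi$ be the invariant Kähler form. By [KM2], the class $[\Theta]$ of the theta form is a holomorphic modular form. Its constant term is a multiple of $[\varpi]$, and its other coefficients are the classes $[Z(x)]$. So every real linear functional $\lambda$ on $H^2(X)$ with $\lambda([\varpi])=0$ gives a cusp form $f_\lambda=\lambda([\Theta])$.

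We claim that the span of the $f_\lambda$ contains $S^R$. Let $f$ be orthogonal to all $f_\lambda$. Then $[\Lambda f]\in\mathbb C[\varpi]$. Both forms are harmonic and square integrable, so $\Lambda f\in\mathbb C\varpi$.

The form $\varpi$ is proportional to $\sum_\alpha\omega_{\alpha,b+1}\wedge\omega_{\alpha,b+2}$. It vanishes on the pair $(z\otimes e_{b+1},z\otimes e_{b+2})$ whenever $z$ is isotropic. Thus $\Lambda_{\varphi^\circ}f$ vanishes on $H(\mathbb R)^0$, and $f\perp S^R$ by Theorem 2.1. This proves the claim.

Write $\operatorname{div}F=\sum c(x)Z(x)$. Its class is a multiple of $[\varpi]$. So the functional $f\mapsto\sum c(x)a_f(x)$ kills every $f_\lambda$, and hence kills $S^R$. It is therefore a finite linear combination of the functionals $a_f^*(y)$ with $y\notin R$. The coefficients can be taken rational, because $S$ has a basis with rational Fourier coefficients [McG].

Each $a_f^*(y)$ is an integral combination of the $a_f(x)$. The same combination of the $Z(x)$ is the sum of the divisors $v^\perp$ over the primitive $v\in L'$ of index $y$. This sum is empty for $y\notin R$. Subtracting these combinations, we obtain
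$$\operatorname{div}F=\sum c'(x)Z(x),\qquad \sum c'(x)a_f(x)=0\quad\text{for all }f\in S,$$
with $c'$ rational. We may take $c'$ symmetric under $\gamma\mapsto-\gamma$.

By Borcherds' duality criterion [Bo2], $c'$ is the principal part of a weakly holomorphic form of weight $2-k$ for the dual Weil representation. By [Bo1, Theorem 13.3], a multiple of this form lifts to a Borcherds product with divisor $e\cdot\operatorname{div}F$ for some integer $e\ge1$. Its quotient by $F^e$ has no zeros or poles, so it is constant by the Koecher principle. ∎

## 9. Proof of Proposition E

**(1)** Let $L^0$ be even unimodular of signature $(b,2)$. Take $b$ so large that $b>3n$, $k\ge2n$, and there is a nonzero genus $n$ cusp form $F$ of level one and weight $k$. Fix $T_0$ with $a_F(T_0)\ne0$.

For a prime $\ell$, write $L^0_\ell=U^{n-1}\oplus M$. Let $L\subset L^0$ be the sublattice with $L_\ell=U^{n-1}\oplus\ell M$ that agrees with $L^0$ at all other primes. Then
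$$f=F\sum_{\beta\in(L^0/L)^n}\mathfrak e_\beta$$
lies in $S$.

The index $x=(0,\ell^2T_0)$ is not in $R_\ell$. Indeed, a primitive representation would give a totally isotropic $n$-dimensional subspace of $U^{n-1}\otimes\mathbb F_\ell$.

By Möbius inversion,
$$B_{\ell,0}^{-1}a_f(x)=\sum_{i=0}^n(-1)^i\,\ell^{\,i(i-1)/2}\,\ell^{\,i(m-2n+2)}\sum_C a_F(T_0[\ell C^{-1}]).$$
Here $C$ runs over the $O(\ell^{i(n-i)})$ classes with cokernel $\mathbb F_\ell^i$. The factor $\ell^{i(m-2n+2)}$ counts the $\beta\in(L^0/L)^n$ with $\beta C=0$.

By Hecke's bound $a_F(T)\ll|T|^{k/2}$, the $i$-th term is $O(\ell^{E_i})$, where
$$E_i=\tfrac12i(i-1)+i(2k-2n+2)+i(n-i)+(n-i)k.$$
For $i<n$ we have $E_{i+1}-E_i=k-n-i+1>0$. The last term is exactly $\pm\ell^{E_n}a_F(T_0)$. So the sum is nonzero for large $\ell$.

By (3.1), $f\notin S^R$. Hence $\ker\Lambda=(S^R)^\perp\ne0$.

**(2)** Here $m=3n-2$ and $k=3n/2-1$. Let $f_0$ be an elliptic cusp eigenform of level one and weight $2n-2\ge18$. Its root number is $(-1)^{n-1}=-1$, so $L(n-1,f_0)=0$.

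Its Ikeda lift [Ik] is a nonzero cusp eigenform $F$ of genus $n$ and weight $k$, with standard $L$-function
$$L(s,F)=\zeta(s)\prod_{i=1}^nL(s+k-i,f_0).$$
At $s=k-n\ge4$ every factor is finite, and the factor with $i=n-1$ vanishes.

Since $m-2>2n+1$, the convergent Siegel–Weil formula of Kudla and Rallis [KR] applies in genus $2n$. Combined with the doubling integral [GPR], it gives the Rallis inner product formula
$$\int_{H(\mathbb Q)\backslash H(\mathbb A)}|\Lambda_\varphi F(h)|^2\,dh=Z_\infty\cdot\frac{L(k-n,F)}{\zeta(k)\prod_{i=1}^n\zeta(2k-2i)}$$
for every admissible $\varphi$. Here $Z_\infty$ is a constant multiple of an archimedean doubling integral at the point $k-n-\frac12>0$. That integral converges, because $F$ generates a discrete series representation at infinity [Yam].

The right side is zero. Therefore $\Lambda F=0$. ∎
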